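# A short proof of global well-posedness and Serrin-type criteria for incompressible viscoelastic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xin, Yang and Yuan recently proved global existence of classical solutions to incompressible Hookean viscoelasticity for small-energy data with possibly large velocity oscillations. They also proved Serrin-type blow-up criteria. We give short proofs of both theorems, including all the quantitative estimates and the large-time behaviour. Each proof reduces to one linear Volterra inequality. The global theorem is obtained under weaker hypotheses and with stronger bounds.

## 1. Introduction

Let $n\in\{2,3\}$ and $\mu>0$. On $\mathbb R^n$ we consider
$$
\dot u-\mu\Delta u+\nabla P=\operatorname{div}(FF^\top),\qquad \dot F=\nabla u\,F,\qquad \operatorname{div}u=0. \tag{1}
$$
A dot denotes $\partial_t+u\cdot\nabla$. We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\operatorname{div}S)_i=\partial_jS_{ij}$. The Leray projector is $\mathbb P$, and $\|\cdot\|_s$ is the $L^s(\mathbb R^n)$ norm. Put
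$$
E=F-I,\qquad \tau=FF^\top-I,\qquad \sigma(t)=\min\{1,t\},\qquad e_0=\|u_0\|_2^2+\|E_0\|_2^2 .
$$
The pressure has its usual normalization $P=\Delta^{-1}\operatorname{div}\operatorname{div}(\tau-u\otimes u)$.

Throughout the paper, $(u_0,E_0)\in H^m$ for an integer $m\ge2$, $\operatorname{div}u_0=0$, and $F_0$ satisfies
$$
\det F=1,\qquad F_{lk}\partial_lF_{ij}=F_{lj}\partial_lF_{ik}. \tag{2}
$$

Like [WXYY], we start from the classical local theory [LinLZ, LeiLZ]. It gives a unique solution with
$$
\partial_t^ju\in L^\infty_TH^{m-2j}\cap L^2_TH^{m-2j+1},\qquad \partial_t^jE\in L^\infty_TH^{m-2j}\qquad(0\le 2j\le m), \tag{3}
$$
where $T$ is bounded below in terms of the $H^m$ norm of the data. The constraints (2) persist in time. This is the only result on (1) that we quote. Let $T^*$ be the maximal existence time, so that (3) holds for all $T<T^*$.

### Results

Define
$$
\mathcal H=\sup_{t>0}\big(\sigma\|\nabla u\|_2^2+\sigma^2\|\mathbb P\dot u\|_2^2\big)+\int_0^\infty\big(\sigma\|\mathbb P\dot u\|_2^2+\sigma^2\|\nabla\mathbb P\dot u\|_2^2\big)\,dt,
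$$
$$
\mathcal L_q(T)=\sup_{t\le T}\|u\|_q^q+\int_0^T\!\!\int\Big(|u|^{q-2}|\nabla u|^2+\big|\nabla|u|^{q/2}\big|^2\Big)\,dx\,dt .
$$

**Theorem 1.** *Let $n<r\le p<\infty$, $\gamma=\frac12+\frac n{2r}<1$ and $B=B^{n/p}_{p,1}$. There are $\varepsilon_0,C>0$, depending only on $n,p,r,\mu$, such that if*
$$
\varepsilon:=\|u_0\|_2+\|u_0\|_r+\|E_0\|_2+\|E_0\|_{\dot B^{n/p}_{p,1}}\le\varepsilon_0,
$$
*then $T^*=\infty$ and the following hold.*

- (a) $\|u\|_r+\|E\|_B+\sigma^\gamma\|\nabla u\|_B\le C\varepsilon$ *for all $t>0$.*
- (b) $\mathcal H\le Ce_0$.
- (c) $\mathcal L_q(T)\le C_{q,T}(\|u_0\|_q^q+e_0)$ *for $2<q<\infty$ and $T<\infty$.*
- (d) $\|E\|_{p_1}+\|u\|_{p_2}+\|\nabla u\|_{p_3}\to0$ *as $t\to\infty$, for $p_1\in(2,\infty)$, $p_2\in(2,\infty]$ and $p_3\in[2,\infty)$.*

This implies the main theorem of [WXYY].

**Corollary 2** ([WXYY, Theorem 1.2]). *Let $M>0$, and take the parameters as follows:*
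$$
\begin{aligned}
n=2:&\quad \eta\in(0,1],\quad p\in(2,\infty),\quad q=\tfrac4{2-\eta},\quad \alpha=\tfrac1{2(2-\eta)},\quad \beta=\tfrac1{16};\\
n=3:&\quad \eta\in(\tfrac8{15},1],\quad p\in(3,6],\quad q=3,\quad \alpha=\tfrac{3(2\eta-1)}{8\eta},\quad \beta=\tfrac{15\eta-8}{192\eta}.
\end{aligned}
$$
*There is $\delta=\delta(n,M,\eta,p,\mu)>0$ such that if*
$$
\|u_0\|_{\dot H^\eta}\le M,\qquad \mathcal E_0:=\|u_0\|_2^2+\big(\|E_0\|_2+\|E_0\|_{\dot B^{n/p}_{p,1}}\big)^2\le\delta,
$$
*then the solution is global, (d) holds, and for all $t\ge0$*
$$
\|u(t)\|_2^2+\|E(t)\|_2^2+2\mu\int_0^t\|\nabla u\|_2^2\le\mathcal E_0,
$$
$$
\mathcal H\le\mathcal E_0^{1/4},\qquad \mathcal L_q(1)\le\mathcal E_0^\alpha,\qquad \|E(t)\|^2_{\dot B^{n/p}_{p,1}}\le\mathcal E_0^\beta .
$$

In [WXYY] the weight $\sigma^2$ in $\mathcal H$ is replaced by $\sigma^n\le\sigma^2$, and $p_3<6$ when $n=3$. The supremum in the energy inequality there must be read as applying to the whole sum, as above. Otherwise that inequality would fail for $F_0=I$, $u_0\neq0$.

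**Theorem 3** ([WXYY, Theorem 1.1]). *Suppose $T^*<\infty$. If $n=2$, then $F\notin L^\infty(0,T^*;L^\infty)$. If $n=3$ and $F\in L^\infty(0,T^*;L^\infty)$, then*
$$
\begin{aligned}
u&\notin L^{s_1}(0,T^*;L^{r_1})&&\text{whenever }\ \tfrac2{s_1}+\tfrac3{r_1}\le1,\quad 3<r_1\le\infty,\\
P&\notin L^{s_2}(0,T^*;L^{r_2})&&\text{whenever }\ \tfrac2{s_2}+\tfrac3{r_2}\le2,\quad \tfrac32<r_2\le\infty .
\end{aligned}
$$

### Earlier work

Global existence for data small in Sobolev spaces, down to $H^2$, is due to Lin–Liu–Zhang [LinLZ], Lei–Zhou [LZ], Chen–Zhang [CZ] and Lei–Liu–Zhou [LeiLZ]. Qian [Q] and Zhang–Fang [ZF] treated critical Besov spaces. The theorem of [ZF] allows highly oscillating velocities. However, it needs $E_0$ to be small in an $L^2$-based norm of positive regularity, which $\mathcal E_0$ does not control. Hu–Lin [HL] constructed two-dimensional weak solutions with small bounded $E_0$.

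The continuation criterion $\nabla u\in L^1_tL^\infty$ is in [CZ, Y]. Two-dimensional criteria in terms of the stress go back to Chemin–Masmoudi [CM], with a simpler proof by Lei–Masmoudi–Zhou [LMZ]. Feng–Zhu–Zi [FZZ] proved the two-dimensional and velocity criteria of Theorem 3 on the torus.

To my knowledge, the only previous proof of Corollary 2 is the one in [WXYY]. It is a coupled bootstrap on $\mathcal H$, $\mathcal L_q$ and the Besov norm of $E$. It uses two effective viscous fluxes, Hardy–BMO duality, a Riesz–Thorin analysis of the initial layer, a space-time $L^4$ estimate, and paraproduct commutator estimates. It concludes by invoking Theorem 3, whose proof there is a further chain of energy estimates.

### What is new

1. **The Lipschitz bound comes first.** We prove (a) directly from the heat kernel and the basic energy identity. Global existence then needs none of (b), (c) or Theorem 3.
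2. **The Besov estimate needs no commutators.** While $F$ is bounded, the flow is bi-Lipschitz uniformly in time. It therefore acts boundedly on $B$.
3. **The other estimates become linear.** Once $\sigma\|\nabla u\|_\infty$ is bounded, the terms $\sigma|\nabla u|^3$ and $\sigma^2|\nabla u|^4$ are pointwise at most $C|\nabla u|^2$. Controlling these terms takes much of the work in [WXYY].
4. **The same heat estimate gives Theorem 3.** No estimate of $\dot u$ or of $\|\nabla F\|_4$ is needed.

Theorem 1 is also stronger than Corollary 2. It needs no bound on derivatives of $u_0$ in the smallness condition, and it bounds $\mathcal H$ linearly in the energy. For $n=3$ it gives global existence for all $\eta>\frac12$ and all $p\in(3,\infty)$.

Several ingredients are borrowed. The effective velocity descends from Hoff [Ho] and Haspot [Ha], and was used for (1) in [FZZ]. Defining it with $(1-\Delta)^{-1}$ follows the work of Danchin–Fanelli–Paicu [DFP] on compressible fluids. Identity (7) below comes from [LeiLZ], and damped transport equations for $E$ appear in [HL, WXYY]. The weight $\sigma^\gamma$ is in the style of Kato [K], and the multipliers used for (b) are those of [Ho, HL]. The $L^4$ estimate in Section 5 follows [BG, WXYY], and the logarithmic argument follows [BKM].

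## 2. Preliminaries

Replacing $(u,F,P)(x,t)$ by $(u,F,P)(\mu x,\mu t)$ reduces Theorems 1 and 3 to $\mu=1$. We assume this in their proofs. Time convolution is $(\phi*\psi)(t)=\int_0^t\phi(t-s)\psi(s)\,ds$.

### Standard facts

Put
$$
A=1-\Delta,\qquad K=A^{-1}\mathbb P\operatorname{div}.
$$
By Mikhlin's theorem, the Riesz transforms and the operators $A^{-1}$, $K$, $\partial_jK$ are bounded on $L^s$ for $1<s<\infty$.

Fix $n<r\le p<\infty$. We use the following textbook properties of $B$ ([BL, Chapter 6], [BCD, Chapter 2]).

- $B$ is an algebra, and $H^s\subset B\subset L^\infty$ for $s>n/2$.
- $B=L^p\cap\dot B^{n/p}_{p,1}$, and $\dot B^{n/p}_{p,1}\subset L^\infty$. In particular $\|E_0\|_r+\|E_0\|_B\le C\varepsilon$.
- $B$ is the real interpolation space $(L^p,W^{1,p})_{n/p,1}$. Hence $\|\phi\|_B\le C\|\phi\|_p^{1-n/p}\|\phi\|_{W^{1,p}}^{n/p}$. Also, a linear operator bounded on $L^p$ and on $W^{1,p}$ is bounded on $B$. This applies to the multipliers above.

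Define the integrable kernels
$$
k_0(t)=e^{-t/2},\qquad k_\gamma(t)=\sigma(t)^{-\gamma}e^{-t/2}.
$$
The heat bounds $\|\nabla^je^{t\Delta}\phi\|_p\le Ct^{-\frac j2-\frac n2(\frac1r-\frac1p)}\|\phi\|_r$ and the interpolation inequality give
$$
\|e^{-tA}\phi\|_r\le k_0(t)\|\phi\|_r,\qquad \|\nabla e^{-tA}\phi\|_B\le Ck_\gamma(t)\|\phi\|_r. \tag{4}
$$
Since $\gamma<1$,
$$
k_0*\sigma^{-\gamma}\le C,\qquad e^{-t}*k_\gamma\le Ck_0,\qquad k_\gamma*\sigma^{-\gamma}\le C\sigma^{-\gamma}. \tag{5}
$$
For the last bound, use $\sigma^{-\gamma}\le1+2k_\gamma$ and $(k_\gamma*k_\gamma)(t)\le2k_\gamma(t/2)\|k_\gamma\|_{L^1}$.

### Two identities

Multiply the second identity of (2) by $(F^{-1})_{ji}$ and sum over $i,j$. This gives $\partial_iF_{ik}=F_{lk}\partial_l\log\det F=0$, that is, $\operatorname{div}E^\top=0$.

Test (1) with $u$ and $E$. The coupling terms add up to $\int\nabla u:(EF^\top-\tau)=-\int\nabla u:E^\top=0$. Hence
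$$
\|u(t)\|_2^2+\|E(t)\|_2^2+2\mu\int_0^t\|\nabla u\|_2^2=e_0. \tag{6}
$$

Since $\operatorname{div}E^\top=0$, the second identity of (2) can be written
$$
\partial_jE_{ik}=\partial_kE_{ij}+\partial_l(E_{lk}E_{ij}-E_{lj}E_{ik}).
$$
Apply $\partial_k$, and note that $\mathbb P\operatorname{div}\tau=\operatorname{div}E+\mathbb P\operatorname{div}(EE^\top)$. We obtain
$$
\nabla\mathbb P\operatorname{div}\tau=\Delta(E+Q), \tag{7}
$$
where
$$
Q_{ij}=\Delta^{-1}\partial_k\partial_l(E_{lk}E_{ij}-E_{lj}E_{ik})+\big(\Delta^{-1}\nabla\mathbb P\operatorname{div}(EE^\top)\big)_{ij}.
$$
Thus $Q$ consists of products of Riesz transforms applied to quadratic expressions in $E$. Therefore
$$
\|Q\|_B\le C\|E\|_B^2,\qquad \|Q\|_4\le C\|E\|_\infty\|E\|_4. \tag{8}
$$

### Two lemmas

In both lemmas we assume $\|F\|_\infty\le L$ on $[0,T]$, where $T<T^*$. Constants may depend on $L$ but not on $T$.

**Lemma 4 (continuation).** *The quantity $Y=\|u\|_{H^m}^2+\|E\|_{H^m}^2$ satisfies*
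$$
Y(t)\le Y(0)\exp\Big(C\int_0^t(1+\|\nabla u\|_\infty)\Big).
$$
*Hence, if $T^*<\infty$ and $F$ is bounded up to $T^*$, then $\int_0^{T^*}\|\nabla u\|_\infty=\infty$.*

*Proof.* We use Moser's inequality [T, Chapter 13, §3]: for $|\nu_1|+|\nu_2|\le j$,
$$
\|\partial^{\nu_1}\phi\,\partial^{\nu_2}\psi\|_2\le C\big(\|\phi\|_\infty\|\psi\|_{H^j}+\|\psi\|_\infty\|\phi\|_{H^j}\big).
$$
Apply it to the pairs $(E,E)$, $(\nabla u,\nabla u)$ and $(\nabla u,E)$. For $|\nu|\le m$ this gives
$$
\|\tau\|_{H^m}\le C\|E\|_{H^m},\qquad \|[\partial^\nu,u\cdot\nabla]u\|_2\le C\|\nabla u\|_\infty\|u\|_{H^m},
$$
$$
\|[\partial^\nu,u\cdot\nabla]E\|_2+\|\partial^\nu(\nabla u\,F)\|_2\le C\big(\|\nabla u\|_\infty\|E\|_{H^m}+\|\nabla u\|_{H^m}\big).
$$
The $H^m$ energy estimate is therefore
$$
\tfrac12Y'+\|\nabla u\|_{H^m}^2\le C\|\nabla u\|_\infty Y+C\|\nabla u\|_{H^m}Y^{1/2}.
$$
Young's and Gronwall's inequalities give the bound. The last assertion follows from the local theory. ∎

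**Lemma 5 (effective velocity).** *The field $w=u-K\tau$ solves $w_t+Aw=f$, where*
$$
\|f\|_r\le C(\|u\|_r+\|E\|_r)(1+\|\nabla u\|_\infty).
$$

*Proof.* The projected momentum equation is $u_t-\Delta u+\mathbb P(u\cdot\nabla u)=AK\tau$. Hence
$$
f=u-\mathbb P(u\cdot\nabla u)-K\tau_t.
$$
The first two terms satisfy the stated bound. The equation for $F$ gives
$$
\tau_t=\big[\nabla u+\nabla u^\top-\partial_j(u_j\tau)\big]+\big[\nabla u\,\tau+\tau\nabla u^\top\big]. \tag{9}
$$
Use the $L^r$ boundedness of $K\partial_j$ on the first bracket, and that of $K$ on the second:
$$
\|K\tau_t\|_r\le C(1+\|\tau\|_\infty)\|u\|_r+C\|\nabla u\|_\infty\|\tau\|_r .
$$
Since $|\tau|\le C|E|\le C$, the lemma follows. ∎

## 3. Global existence and Theorem 1(a)

Let $\kappa\in(0,1]$ be a constant to be chosen, and set
$$
\ell=\|u\|_r+\|E\|_r,\qquad N=\ell+\|E\|_B,\qquad y=\|\nabla u\|_B+\|E\|_B,\qquad z=\ell+\kappa y .
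$$
By (3), $(u,E)$ is continuous in $H^s$ for $s<2$, and $\nabla u\in L^2_TH^2$. So $N$ is continuous and $y\in L^1(0,T)$ for $T<T^*$.

Assume $N\le\kappa$ on $[0,T]$. We will show that $N\le C\varepsilon$ there. All constants are independent of $T$. Until $\kappa$ is fixed, only $C_\kappa$ depends on $\kappa$.

**Step 1: the heat equation.** Lemma 5 gives $\|f\|_r\le Cz$, and $\|w(0)\|_r\le C\varepsilon$. By Duhamel's formula and (4),
$$
\|w\|_r\le C(\varepsilon k_0+k_0*z),\qquad \|\nabla w\|_B\le C(\varepsilon k_\gamma+k_\gamma*z). \tag{10}
$$

**Step 2: the transport equation.** By (7), $\nabla K\tau=(A^{-1}-1)(E+Q)$. Insert $\nabla u=\nabla w+\nabla K\tau$ in the linear term of $\dot E=\nabla u+\nabla u\,E$. This gives
$$
\dot E+E=\nabla w+h,\qquad h=A^{-1}E+(A^{-1}-1)Q+\nabla u\,E. \tag{11}
$$
The operator $A^{-1}$ maps $L^r$ into $W^{2,r}\subset W^{1,p}\subset B$. With (8) and the algebra property, we get $\|h\|_B\le Cz$.

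Let $X_{t,s}$ be the flow of $u$ from time $s$ to time $t$. For all $s,t\in[0,T]$ we have Cauchy's formula
$$
F(X_{t,s}(x),t)=\nabla X_{t,s}(x)\,F(x,s),
$$
because both sides solve the same linear ODE in $t$ and agree at $t=s$. Now $F$ is bounded and $\det F=1$, so $F^{-1}$ is bounded too. Thus $|\nabla X_{t,s}|\le C$, *uniformly in $s$ and $t$*.

The flow also preserves measure. Composition with $X_{t,s}$ is therefore uniformly bounded on $L^p$ and $W^{1,p}$, and hence on $B$. Integrating (11) along the flow gives
$$
E(t)=e^{-t}E_0\circ X_{0,t}+\int_0^te^{-(t-s)}(\nabla w+h)(s)\circ X_{s,t}\,ds .
$$
By (10) and (5),
$$
\|E\|_B\le C(\varepsilon k_0+k_0*z). \tag{12}
$$

**Step 3: a Volterra inequality.** We have $\|\nabla u\|_B\le\|\nabla w\|_B+C\|E\|_B$ and $k_0\le k_\gamma$. So (10) and (12) give
$$
y\le C(\varepsilon k_\gamma+k_\gamma*z).
$$
The lower-order part $\ell$ of $z$ is handled by the energy. By the Hölder and Gagliardo–Nirenberg inequalities, for some $\theta\in(0,1)$,
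$$
\|E\|_r\le\|E\|_2^{2/r}\|E\|_\infty^{1-2/r},\qquad \|u\|_r\le C\|u\|_2^{1-\theta}\|\nabla u\|_\infty^\theta .
$$
Young's inequality and (6) then give $\ell\le\kappa y+C_\kappa\varepsilon$. Consequently
$$
y\le C_\kappa\varepsilon\,\sigma^{-\gamma}+C_0\kappa\,k_\gamma*y, \tag{13}
$$
with $C_0$ independent of $\kappa$.

Using (5), fix $\kappa$ so small that
$$
C_0\kappa\,k_\gamma*\sigma^{-\gamma}\le\tfrac12\sigma^{-\gamma},\qquad C_0\kappa\|k_\gamma\|_{L^1}\le\tfrac12 .
$$
By (13), the function $\phi=(y-2C_\kappa\varepsilon\sigma^{-\gamma})_+\in L^1(0,T)$ satisfies $\phi\le C_0\kappa\,k_\gamma*\phi$. Thus $\|\phi\|_{L^1}\le\frac12\|\phi\|_{L^1}$, and $\phi=0$. We have proved
$$
y+z\le C\varepsilon\sigma^{-\gamma}\quad\text{on }(0,T]. \tag{14}
$$

**Step 4: conclusion.** Insert (14) into (10) and (12), and use (5). This gives $\|w\|_r+\|E\|_B\le C\varepsilon$. Moreover,
$$
\|E\|_r\le\|E\|_2+\|E\|_\infty,\qquad \|u\|_r\le\|w\|_r+C\|E\|_r.
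$$
Hence $N\le C_1\varepsilon$ on $[0,T]$. We may assume that $N(0)\le C_1\varepsilon$ for all data, by enlarging $C_1$.

Take $\varepsilon_0\le\kappa/(2C_1)$. By continuity, $N\le C_1\varepsilon$ on all of $[0,T^*)$, and (14) holds up to $T^*$. So $F$ is bounded and $\|\nabla u\|_\infty\le C\varepsilon\sigma^{-\gamma}$ with $\gamma<1$. Lemma 4 gives $T^*=\infty$, and (a) is proved. ∎

## 4. The remaining estimates

Put
$$
\pi=\Delta^{-1}\operatorname{div}\operatorname{div}\tau,\qquad S=\nabla u+\tau-\pi I,\qquad g=\mathbb P\dot u .
$$
The projected momentum equation is $g=\operatorname{div}S$. By (a), $\|\pi\|_\infty\le C\|\tau\|_B\le C$. Using (a), (9) and (6), we get
$$
|S|+|\nabla u|\le C\sigma^{-1},\qquad |\dot\tau|\le C|\nabla u|,\qquad \|\tau\|_2^2\le Ce_0. \tag{15}
$$
We will use the commutation rules
$$
(\nabla u)^{\displaystyle\cdot}=\nabla\dot u-(\nabla u)^2,\qquad (\operatorname{div}S)^{\displaystyle\cdot}=\operatorname{div}(\dot S-S\nabla u^\top).
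$$
By (3) and (9), $\dot u,g\in L^2_TH^1$ and $g_t=\Delta u_t+\mathbb P\operatorname{div}\tau_t\in L^2_TH^{-1}$. This justifies the computations below, even for $m=2$.

**Proof of (b).** Let $\Psi=\int(\frac12|\nabla u|^2+\tau:\nabla u)$. Since $(\nabla u)^{\displaystyle\cdot}$ is trace-free and $\int S:\nabla\dot u=-\|g\|_2^2$, (15) gives
$$
\Psi'=\int S:\big(\nabla\dot u-(\nabla u)^2\big)+\int\dot\tau:\nabla u\le-\|g\|_2^2+C\sigma^{-1}\|\nabla u\|_2^2 .
$$
Also $\Psi\ge\frac14\|\nabla u\|_2^2-Ce_0$ and $\int_0^1|\Psi|\le Ce_0$. Multiply by $\sigma$, integrate, and use (6):
$$
\sup_{t>0}\sigma\|\nabla u\|_2^2+\int_0^\infty\sigma\|g\|_2^2\le Ce_0. \tag{16}
$$

The material derivative of $g=\operatorname{div}S$ is
$$
\dot g=\Delta\dot u-\nabla\dot\pi+\operatorname{div}R,\qquad R=\dot\tau-(\nabla u)^2-S\nabla u^\top .
$$
Test this with the divergence-free field $g$. Since $\int\nabla\dot u:\nabla g=\|\nabla g\|_2^2$, (15) gives
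$$
\frac d{dt}\|g\|_2^2+\|\nabla g\|_2^2\le\|R\|_2^2\le C\sigma^{-2}\|\nabla u\|_2^2. \tag{17}
$$
Multiply by $\sigma^2$ and integrate. As $(\sigma^2)'\le2\sigma$, (6) and (16) give (b). ∎

**Proof of (c).** Test $u_t+\mathbb P(u\cdot\nabla u)=\operatorname{div}S$ with $|u|^{q-2}u$:
$$
\frac1q\frac d{dt}\|u\|_q^q+\int|u|^{q-2}|\nabla u|^2\le C\|\nabla u\|_\infty\|u\|_q^q+C\int|\tau-\pi I|\,|u|^{q-2}|\nabla u| .
$$
By Young's inequality, the last term is at most
$$
\tfrac12\int|u|^{q-2}|\nabla u|^2+C\|u\|_q^q+C\|\tau\|_q^q .
$$
We have $\|\tau\|_q^q\le Ce_0$ and $\int_0^T\|\nabla u\|_\infty\le C_T$. Gronwall's inequality gives (c), because $|\nabla|u|^{q/2}|^2\le\frac{q^2}4|u|^{q-2}|\nabla u|^2$. ∎

**Proof of (d).** A nonnegative integrable function on $(1,\infty)$ tends to zero if its derivative is bounded above by an integrable function. This applies to $\|g\|_2^2$ by (6), (16) and (17). It also applies to $\|\nabla u\|_2^2$ by (6) and (b), since for $t\ge1$
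$$
\frac d{dt}\|\nabla u\|_2^2=2\int\nabla u:\big(\nabla g-(\nabla u)^2\big)\le\|\nabla g\|_2^2+C\|\nabla u\|_2^2 .
$$
As $\|\nabla u\|_\infty$ is bounded for $t\ge1$, we get $\|\nabla u\|_{p_3}\to0$. The Gagliardo–Nirenberg inequality between $\|u\|_2$ and $\|\nabla u\|_4$ then gives $\|u\|_{p_2}\to0$.

By (7), the field $G=\nabla u+E+Q$ satisfies $\Delta G=\nabla g$. It is bounded in $L^2$ for $t\ge1$, and $\|\nabla G\|_2=\|g\|_2\to0$. So $\|G\|_4\to0$. By (8),
$$
\|E\|_4\le\|G\|_4+\|\nabla u\|_4+C\varepsilon\|E\|_4 .
$$
After decreasing $\varepsilon_0$, we conclude that $\|E\|_4\to0$. Since $E$ is bounded in $L^2\cap L^\infty$, also $\|E\|_{p_1}\to0$. This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** We may assume $\mathcal E_0\le1$. Constants may now depend on $M$ and $\eta$. For $2\le s<\infty$ put $\theta_s=\frac1\eta(\frac n2-\frac ns)$. If $\theta_s\le1$, Sobolev embedding and interpolation give
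$$
\|u_0\|_s\le C\|u_0\|_2^{1-\theta_s}M^{\theta_s}.
$$
In both dimensions, $\theta_n=\frac{n-2}{2\eta}<\frac{15}{16}$. Fix $r\in(n,p]$ with $\theta_r<\frac{15}{16}$. Then $\varepsilon^2\le C\mathcal E_0^{1-\theta_r}$, so Theorem 1 applies when $\delta$ is small.

The energy inequality follows from (6) and $e_0\le\mathcal E_0$. Next, $\theta_q=\frac12$ if $n=2$, and $\theta_q=\frac1{2\eta}$ if $n=3$. In both cases $\frac q2(1-\theta_q)=2\alpha\le1$. So (a)–(c) give
$$
\mathcal H\le C\mathcal E_0,\qquad \mathcal L_q(1)\le C\mathcal E_0^{2\alpha},\qquad \|E\|^2_{\dot B^{n/p}_{p,1}}\le C\mathcal E_0^{1-\theta_r}.
$$
Since $1-\theta_r>\frac1{16}\ge\beta$, each exponent is strictly larger than the one required. Decreasing $\delta$ absorbs the constants. ∎

## 5. Proof of Theorem 3

Suppose the theorem fails. Then $T^*<\infty$ and $F$ is bounded. By (6), $E$ and $\tau$ are bounded in $L^2\cap L^\infty$. In this section, constants may depend on $T^*$, the data and the assumed bounds.

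Put $U=|u|^2$. We claim that, for some $\rho\in(\frac n2,\infty]$,
$$
\lambda:=\min\{\|U\|_\rho,\|P\|_\rho\}\in L^{1/(1-\theta)}(0,T^*),\qquad \theta=\frac n{2\rho}<1. \tag{18}
$$
For $n=3$ this follows from the assumed Serrin condition, with $\rho=r_1/2$ or $\rho=r_2$. For $n=2$ it holds with $\rho=2$, by (6) and Ladyzhenskaya's inequality $\|U\|_2\le C\|u\|_2\|\nabla u\|_2$.

**Step 1: $u$ is bounded in $L^4$.** Test the momentum equation with $Uu$:
$$
\frac14\frac d{dt}\|U\|_2^2+\int U|\nabla u|^2+\frac12\|\nabla U\|_2^2\le\int|P||u||\nabla U|+3\int|\tau|\,U|\nabla u| .
$$
Since $\int|\tau|^2U\le C$, Young's inequality gives
$$
\frac d{dt}\|U\|_2^2+\|\nabla U\|_2^2\le C+4\int P^2U .
$$
Define $j\in[2,\infty)$ by $\frac1\rho+\frac2j=1$. The formula for the pressure gives $\|P\|_j\le C(1+\|U\|_j)$. Apply Hölder's inequality with exponents $(\rho,j,j)$, placing either $U$ or one factor $P$ in $L^\rho$. Together with the Gagliardo–Nirenberg inequality, this yields
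$$
\int P^2U\le C\lambda(1+\|U\|_j^2)\le C\lambda\big(1+\|U\|_2^{2-2\theta}\|\nabla U\|_2^{2\theta}\big).
$$
Therefore
$$
\frac d{dt}\|U\|_2^2\le C\big(1+\lambda^{1/(1-\theta)}\big)\big(1+\|U\|_2^2\big).
$$
By (18) and Gronwall's inequality, $\|u\|_4$ is bounded on $[0,T^*)$.

**Step 2: a Volterra inequality.** Let $b=1+\|\nabla u\|_\infty$ and take $r=p=4$. Step 1 and Lemma 5 give $\|f\|_4\le Cb$. By (4),
$$
\|\nabla w\|_\infty\le C(k_\gamma+k_\gamma*b).
$$

To estimate $\nabla K\tau$, split it into frequencies below $1$, the next $J$ dyadic blocks, and the rest. The multiplier $\nabla K$ is uniformly bounded on $L^\infty$ on each dyadic block. Using Bernstein's inequality for the first and last parts, we get
$$
\|\nabla K\tau\|_\infty\le C\big(\|\tau\|_2+J\|\tau\|_\infty+2^{-J/2}\|\tau\|_{H^2}\big).
$$
Recall that $\|\tau\|_{H^2}\le CY^{1/2}$, and choose $J=\lceil\log_2(2+Y)\rceil$. By Lemma 4,
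$$
\|\nabla K\tau\|_\infty\le C\log(2+Y)\le C+C\int_0^tb .
$$
Since $u=w+K\tau$ and $k_\gamma$ has a positive lower bound on $(0,T^*)$, we conclude that
$$
b\le C_2(k_\gamma+k_\gamma*b)\quad\text{on }(0,T^*).
$$

Choose $\Lambda>0$ with $C_2\int_0^\infty e^{-\Lambda t}k_\gamma\,dt\le\frac12$. For each $T<T^*$, the integral $I_T=\int_0^Te^{-\Lambda t}b\,dt$ is finite by (3). The last inequality gives $I_T\le\frac12+\frac12I_T$, so $I_T\le1$. Hence $\int_0^{T^*}\|\nabla u\|_\infty\le e^{\Lambda T^*}$, which contradicts Lemma 4. ∎
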